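\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{subsection}
\newtheorem{thmm}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\begin{center}
\Large\textbf{Primary fields of large weight and trace functions of vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent\textbf{Abstract}: Let $V$ be any self-dual vertex operator algebra of CFT type with central charge $c>30$. We show that, for every sufficiently large $k$, the zero modes of the primary fields of weight $k$ induce arbitrary symmetric ($k$ even) or skew ($k$ odd) operators on the primary spaces of bounded weight. It follows that the cusp form conjecture of Dong, Mason and Nagatomo holds in large weight to every finite order in $q$, for all holomorphic $V$ with $c>24$ that satisfy an evident necessary condition. For unitary $V$ the order reached is a constant times $\sqrt{k}/\log k$.
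\end{small}

\section{Introduction}

This paper asks which $q$-series are trace functions of primary fields in a general vertex operator algebra (VOA).

Let $V=\bigoplus_n V_n$ be a VOA of central charge $c$. A vector $v\in V_k$ has zero mode $o(v)=v(k-1)$ and trace function
\[
Z(v,q)=q^{-c/24}\sum_n(\tr_{V_n}o(v))q^n .
\]
We write $P_k$ for the space of primary fields of weight $k$, that is, of the $v\in V_k$ killed by all $L(n)$ with $n>0$. Suppose that $V$ is holomorphic, which for us includes being $C_2$-cofinite and of CFT type. Then $8$ divides $c$, and by Zhu's theorem \cite{Zh}, $\eta(q)^cZ(v,q)$ is a cusp form of weight $k+c/2$ whenever $v\in P_k$ and $k>0$.

Dong, Mason and Nagatomo \cite{DMN} conjectured that in every holomorphic VOA, every cusp form with the appropriate character is the trace function of a primary field. They proved this for $V_{E_8}$ from Waldspurger's theorem on theta series. For the Moonshine module, Dong and Mason \cite{DM} and Hurley (see \cite{Hur}) obtained the cusp forms of weights $12,16,18,20,22$ and $26$. These arguments write down primary fields in terms of free bosons or lattice vectors. No such formulas are available in a general VOA. As far as we know, it was open whether each large even weight contains even one primary field with nonzero trace.

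We make only the following assumptions.
\begin{itemize}
\item[(H)] $V_n=0$ for $n<0$ and $V_0=\C\unit$; $V$ has a nondegenerate invariant bilinear form, normalized by $(\unit,\unit)=1$; and $c$ is real with $c>30$.
\end{itemize}
Every holomorphic VOA with $c>24$ satisfies (H). Let $\Pi$ be the orthogonal projection of $V_n$ onto $P_n$, and for $v\in P_k$ let $o_n(v)$ be the operator $\Pi\,o(v)$ on $P_n$. It is symmetric if $k$ is even and skew if $k$ is odd. Our first result is that in large weight these operators obey no other constraint.

\begin{thmm}\label{T1}
Let $V$ satisfy (H) and let $N\ge1$. The following holds for every sufficiently large $k$. Given operators $T_n$ on $P_n$ for $1\le n\le N$, symmetric if $k$ is even and skew if $k$ is odd, there is $v\in P_k$ with $o_n(v)=T_n$ for all these $n$.
\end{thmm}

Rationality, unitarity and finite generation are not assumed. Some condition on $c$ is needed: in the lattice VOA $V_{A_1}$, where $c=1$, one has $P_k=0$ unless $k$ is a square.

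The first nonzero coefficient of a primary trace function always occurs at an $n$ with $P_n\ne0$. So the conjecture of \cite{DMN} can hold for $V$ only if
\[
P_n\neq0\quad\text{for all } n>c/24. \tag{$*$}
\]
This condition is automatic when $V_1\neq0$. It is the only obstruction at any fixed order in $q$.

\begin{thmm}\label{T2}
Let $V$ satisfy (H), let $N\geq 1$, and let $k$ be even and sufficiently large.

(a) The numbers $\tr_{V_n}o(v)$, for those $1\le n\le N$ with $P_n\neq0$, take any prescribed values for a suitable $v\in P_k$.

(b) Suppose that $V$ is holomorphic and satisfies $(*)$. For each cusp form $f$ of weight $k$ on $SL(2,\Z)$ with the character of $\eta^{-c}$ there is $v\in P_k$ such that
\[
Z(v,q)=f(q)+O(q^{N+1-c/24}).
\]
\end{thmm}

The third theorem lets $N$ grow with $k$.

\begin{thmm}\label{T3}
If in addition $V$ is unitary and $C_2$-cofinite, there is $\delta>0$ such that Theorems \ref{T1} and \ref{T2} hold with $N=\lfloor\delta\sqrt{k}/\log k\rfloor$ for all large $k$.
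\end{thmm}

About $k/12$ coefficients are needed to determine a cusp form of weight $k$. Thus we do not prove the exact equality $Z(v,q)=f(q)$ asserted by the conjecture.

Here is the plan of the proof. We project products of two vectors of $P_n$ onto $P_k$ and show that the Gram matrix of the projections is diagonally dominant. Its entries are coefficients in the expansion of four-point functions in Virasoro conformal blocks. After a change of variable, a four-point function is an eta power times a modular form on $\Gamma(2)$. Two estimates separate the forms that vanish at two of the cusps from those that do not. They involve only the Virasoro algebra, so we may prove them in auxiliary unitary modules even when $V$ is not unitary. In the upper estimate, a Verma module of central charge $25$ carries $25$ units of central charge but has the growth of a single boson. The lower estimate combines an integral formula for one family of blocks with a Tauberian argument.

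The change of variable and the explicit block at $c=25$ are due to Al.~Zamolodchikov \cite{Za}. Positivity in this variable, the ``pillow'' frame, was observed by Maldacena, Simmons-Duffin and Zhiboedov \cite{MSZ}. Asymptotic formulas for operator product coefficients, averaged over the large weight, were predicted in \cite{DDP} and \cite{CMMT}; we need estimates at each individual weight. A related recent result of Hao and Yu \cite{HY} is that, in a unitary conformal field theory, one holomorphic primary forces the number of such primaries to grow like $e^{C\sqrt k}$.

\section{Chains and conformal blocks}

This section sets up the Virasoro formalism and records the results that we take from the literature. With the usual theta constants, normalized so that $\theta_3=\sum_{n\in\Z}q^{n^2}$, we put
\[
\varphi(q)=\prod_{n\ge1}(1-q^{2n}),\qquad A=\theta_3^4,\qquad B=\theta_4^4,\qquad z=\theta_2^4/\theta_3^4=1-B/A .
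\]

\subsection{Chains and folded chains}

Let $c>1$ be real. The irreducible Virasoro module $L(c,j)$ is unitary for $j\ge0$. It is a Verma module if $j>0$, while $L(c,0)$ has the single relation $L(-1)\unit=0$ \cite{KR}.

Let $W=\bigoplus W_m$ be a module with finite-dimensional weight spaces and a nondegenerate symmetric or Hermitian form for which $L(n)$ is adjoint to $L(-n)$. Call $W$ \emph{split} if it is an orthogonal sum of modules $L(c,j)$ with $j\in\Z_{\ge0}$. We again write $\Pi$ for the orthogonal projection onto primary vectors. Unitary modules with nonnegative integral weights are split. So is a VOA satisfying (H): the lowest weight space generates a nondegenerate sum of irreducible modules, and one repeats the argument in its orthogonal complement.

For $\xi,\xi'\in\prod_mW_m$ define the \emph{Gram series} $\Gr{\xi}{\xi'}(z)=\sum_m(\xi_m,\xi'_m)z^m$. Let $h_1,h_2$ be real. We call $\xi$ a \emph{chain}, and $\zeta$ a \emph{folded chain}, of type $(h_1,h_2)$ if for all $n\ge1$
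\begin{align}
(L(n)-L(0))\xi&=(nh_1-h_2)\xi,\label{chain}\\
(L(n)-L(-n))\zeta&=n\left\{4h_1-\tfrac c8+(-1)^n\left(4h_2-\tfrac c8\right)\right\}\zeta.\label{folded}
\end{align}
``Type $h$'' means type $(h,h)$. Under tensor products types add and Gram series multiply.

If $u_1,u_2$ are primary of weights $h_1,h_2$ in a VOA, then $Y(u_1,1)u_2$ is a chain of type $(h_1,h_2)$. In the Fock module of $c$ free bosons with momentum $p\in\R^c$, the vector $\xi^\alpha=\exp(\sum_{n\ge1}\alpha(-n)/n)e^p$, for $\alpha\in\R^c$, is a chain of type $(\alpha^2/2,(p-\alpha)^2/2)$, and
\begin{equation}\label{boson}
\Gr{\xi^\alpha}{\xi^{\alpha'}}(z)=z^{p^2/2}(1-z)^{-(\alpha,\alpha')}.
\end{equation}
We also note a computation for a single boson $a$. Suppose that $a(n)\zeta=\pm a(-n)\zeta$ for all $n\geq1$, with $p=0$ in the case of the minus sign. Substituting in $L(n)=\frac12\sum_m a(m)a(n-m)$ gives
\begin{equation}\label{pm}
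(L(n)-L(-n))\zeta=\pm\tfrac n8(1+(-1)^n)\zeta .
\end{equation}

Let $R=4^{L(0)}\exp(\sum_{n\ge1}\epsilon_nL(-n))$, with real $\epsilon_n$, be the operator implementing the change of coordinate $x=(w+1)^2/4w$ at infinity (cf.\ \cite{Hua}). Equation (\ref{chain}) says that a polynomial vector field $f(x)\partial_x$ with $f(0)=f(1)=0$ acts on $\xi$ by $h_1f'(1)+h_2f'(0)$. These vector fields are spanned by the $(w^n-w^{-n})w\partial_w$, for which $f'(1)=4n$ and $f'(0)=4n(-1)^n$. The change of coordinate adds a universal multiple of $c$. Since $w^n+w^{-n}$ is a polynomial in $x$, the one-boson vacuum satisfies $(a(n)+a(-n))R\unit=0$, so (\ref{pm}) identifies this multiple as the one in (\ref{folded}). Hence $R$ is a bijection from chains to folded chains of the same type, and
\begin{equation}\label{PiR}
\Pi(R\xi)_k=4^k\,\Pi\xi_k .
\end{equation}

For $j>0$ there is exactly one chain of each type in $L(c,j)$ with a given lowest component. The same is true for $j=0$ if $h_1=h_2$. Fix two types $(h_1,h_2)$ and $(h_1',h_2')$. The Gram series of the two chains in $L(c,j)$ with the same unit lowest component is the \emph{conformal block} $\mathcal F_j(z)=z^j(1+O(z))$. Folded chains give $F_j(q)=q^j(1+O(q))$ in the same way. The coefficients are rational in $c,j$ and polynomial in the types. For folded chains in a split module,
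\begin{equation}\label{expand}
\Gr{\zeta}{\zeta'}(q)=\sum_{j\geq0}(\Pi\zeta_j,\Pi\zeta'_j)F_j(q),
\end{equation}
and similarly for chains.

\begin{lemma}\label{pillow}
For chains $\xi,\xi'$ of the above types in a split module,
\[
\Gr{R\xi}{R\xi'}(q)=\varphi^{-c/2}A^{h_2+h_2'}B^{h_1+h_1'}\Gr{\xi}{\xi'}(z).
\]
This also holds for the chains $\xi^\alpha,\xi^{\alpha'}$ with any number of bosons.
\end{lemma}

\begin{proof}
Begin with $\xi^\alpha$. Put $d=2\alpha-p$, and let $s_n$ be $2p$ for even $n$ and $2d$ for odd $n$. The polynomial $w^n+w^{-n}$ takes the values $2$ and $2(-1)^n$ at $x=1$ and $x=0$. So $a(n)+a(-n)$ acts on $R\xi^\alpha$ by $(a,s_n)$ for each $a\in\R^c$. By Mehler's formula, $\Gr{R\xi^\alpha}{R\xi^{\alpha'}}$ is
\[
(16q)^{p^2/2}\varphi^{-c/2}\exp\sum_{n\ge1}\frac{2(s_n,s_n')q^n-(s_n^2+s_n'^2)q^{2n}}{2n(1-q^{2n})}.
\]
The product expansions of the theta constants turn this into
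\[
\varphi^{-c/2}\,\theta_2^{2p^2}\theta_3^{(d+d')^2/2}\theta_4^{(d-d')^2/2},
\]
which by (\ref{boson}) is the asserted value.

In general we must show that $16^jF_j-\varphi^{-c/2}A^{h_2+h_2'}B^{h_1+h_1'}\mathcal F_j$ vanishes. Let $\mathcal D$ be the continuous linear map sending each $\mathcal F_j$ to this difference. Take an integer $c\ge3$ and $p^2=2j$. For an open set of types (subject to $h_1=h_2$, $h_1'=h_2'$ if $j=0$), we can rotate $\alpha'$ about $p$ so that $s=(\alpha,\alpha')$ fills an interval. The first part shows that $\mathcal D$ kills $z^j(1-z)^{-s}$ for all these $s$. These series span $z^j\C[[z]]$ modulo any power of $z$, so $\mathcal D\mathcal F_j=0$. Rationality in the parameters finishes the proof.
\end{proof}

In particular $R\unit$ in $L(c,0)$ has type $0$ and Gram series $\varphi^{-c/2}$. For $p=0$ and one boson, $R\xi^\alpha$ has type $h=\alpha^2/2$ and Gram series $\varphi^{-1/2}A^{4h}$. The next two folded chains are those of the $\Z_2$ twist fields.

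\begin{lemma}\label{twist}
Let $t\ge0$ and $p=\sqrt{2t}$. For one boson, the vectors
\[
\tau_t=\exp\Big(\sum_{n\ge1}\frac{a(-n)^2}{2n}\Big)e^p,\qquad
\tau'_t=\Big(p+2\sum_{n\ge1}(-1)^na(-n)\Big)\tau_t
\]
are folded chains of types $\frac1{16}$ and $(\frac1{16},\frac9{16})$. Moreover $\Gr{\tau_t}{\tau_t}=q^t\varphi^{-1/2}$ and
\[
\Gr{\tau_t}{\tau_t'}=p\Gr{\tau_t}{\tau_t},\qquad
\Gr{\tau'_t}{\tau_t'}=\Big(p^2+4\sum_{n\ge1}\frac{nq^n}{1-q^{2n}}\Big)\Gr{\tau_t}{\tau_t}.
\]
\end{lemma}

\begin{proof}
We have $a(n)\tau_t=a(-n)\tau_t$, so (\ref{pm}) gives the first type. Also $\tau_t'=J\tau_t$ with $J=\sum_{m\in\Z}(-1)^ma(m)$, and $[L(n)-L(-n),J]=2n(-1)^nJ$ gives the second. The Gram series are computed one oscillator at a time; terms of odd degree in an oscillator vanish.
\end{proof}

\subsection{Two explicit families of blocks}

Write $c=1+6Q^2$ with $Q=b+b^{-1}$, and $h_i=Q^2/4-\lambda_i^2$, $h_i'=Q^2/4-\lambda_i'^2$. The four numbers $\lambda_1\pm\lambda_2$, $\lambda_1'\pm\lambda_2'$ are called the \emph{masses}. Put $\lambda_{r,s}=(rb+s/b)/2$ and $h_{r,s}=Q^2/4-\lambda_{r,s}^2$. Define $H_j$ by
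\[
F_j=q^j\varphi^{-1/2}H_j .
\]
By Lemma \ref{pillow} and the identity $AB(A-B)=16q\varphi^{12}$, this is Zamolodchikov's elliptic block. His recursion \cite{Za} states that, for generic $b$,
\begin{equation}\label{rec}
H_j=1+\sum_{r,s\ge1}\frac{C_{r,s}\,q^{rs}}{j-h_{r,s}}
\Big(\prod_{m}\prod_{r',s'}(m+\lambda_{r',s'})\Big)H_{h_{r,s}+rs}.
\end{equation}
Here $m$ runs over the masses, $r'=1-r,3-r,\dots,r-1$ and $s'=1-s,3-s,\dots,s-1$, and $C_{r,s}$ depends only on $b$. (The formulas giving the residues are proved in \cite{FF} and \cite{Y}. The term $1$ is the limit as $j\to\infty$, in which the $L(n)/\sqrt{2j}$ become Heisenberg generators and (\ref{folded}) becomes $a(n)\zeta=a(-n)\zeta$.) Note that $H_j$ is symmetric in the four masses.

\begin{proposition}[Zamolodchikov]\label{c25}
For each $t\ge0$ there is a folded chain $\chi_t$ of type $\frac{15}{16}$ in $L(25,t)$ with $\Gr{\chi_t}{\chi_t}=q^t\varphi^{-1/2}$.
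\end{proposition}

\begin{proof}
Take the masses $0,\frac1{2b},\frac b2,\frac1{2b}-\frac b2$ (cf.\ \cite{FLNO}). Each kills the terms of (\ref{rec}) in one of the four parity classes of $(r,s)$, so $H_j=1$. Letting $b\to1$ proves the assertion for $t>0$.

It remains to see that $F_j\to F_0$ as $j\to0$. At $c=25$ the Kac determinant at each level vanishes at $j=0$ to an order equal to the dimension of the radical. So, in a basis adapted to the radical, the inverse Gram matrix has only a simple pole, confined to the diagonal block of the radical. At $j=0$ the functional defined by a chain with $h_1=h_2$ vanishes on the radical, which is generated by $L(-1)\unit$. The pole therefore meets a double zero and contributes nothing in the limit.
\end{proof}

For the second family put
\[
D(u)=\prod_{n\ge1}\frac{(1-q^{2n}e^{2\pi iu})(1-q^{2n}e^{-2\pi iu})}{(1-q^{2n})^2}.
\]

\begin{proposition}\label{DF}
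Let $\ell$ be a positive integer, $b=\sqrt\ell$ and $h=\frac14+\frac3{16\ell}$. For the types $(h,h)$ and $(h,h+\frac12)$, and for $j=Q^2/4+\kappa^2$ with $\kappa\ge0$,
\begin{equation}\label{integral}
H_j(q)=\int_{[0,1]^\ell}\prod_iD(u_i)\prod_{i<i'}D(u_i-u_{i'})^{-1/\ell}\,d\mu_\kappa(u),
\end{equation}
where $\mu_\kappa$ is the probability measure with density proportional to
\begin{equation}\label{density}
\prod_ie^{-2\pi\kappa u_i/b}\sin\pi u_i\,\prod_{i<i'}|\sin\pi(u_i-u_{i'})|^{-1/\ell}.
\end{equation}
\end{proposition}

\begin{proof}
We may take $\lambda_1=\lambda_2=\lambda_1'=\frac b2+\frac1{4b}$ and $\lambda_2'=\frac b2-\frac1{4b}$. Up to order, the masses are then $0,\frac1{2b},\lambda\pm\frac1{4b}$ with $\lambda=b+\frac1{4b}$.

For such masses we have Poghossian's identity \cite{P}, proved in \cite{HJS}. Put $\tilde b=\sqrt2\,b$, $\tilde Q=\tilde b+\tilde b^{-1}$ and $\tilde\jmath=\tilde Q^2/4+\kappa^2/2$. Let $\Phi$ be the primary field of weight $\tilde Q^2/4-2\lambda^2$ on $L(1+6\tilde Q^2,\tilde\jmath)$ whose zero mode is $1$ on the lowest vector. The identity is
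\[
\tr\,o(\Phi)q^{2L(0)}=q^{2\tilde\jmath}\varphi^{-1}H_j(q).
\]
In our case $\Phi$ has weight $\alpha(\tilde Q-\alpha)$ with $\alpha=-\ell/\tilde b$. It is the vertex operator of charge $\alpha$ with $\ell$ screening currents of charge $1/\tilde b$, and the Dotsenko--Fateev formula for its trace is (\ref{integral}), with exponents $2\ell/\tilde b^2=1$ and $-2/\tilde b^2=-1/\ell$. That formula is the case of the main theorem of \cite{GRSS} with coupling $\gamma=\sqrt{2/\ell}$ and insertion $-2/\gamma$, in which the moment has the integer order $\ell$.
\end{proof}

\section{Estimates for the coefficients of blocks}

In this section $c>30$ is fixed, and $C$ denotes positive constants depending only on $c$. For integers $n,n'\ge1$, the blocks $F_0,F_1,\dots$ for the types $n$ and $n'$ are a topological basis of $\C[[q]]$. Let $r_k(f)$ be the coefficient of $F_k$ in $f$. By (\ref{expand}), folded chains of these types in a split module satisfy
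\begin{equation}\label{rk}
r_k(\Gr\zeta{\zeta'})=(\Pi\zeta_k,\Pi\zeta_k').
\end{equation}
The numbers to be estimated are
\[
\rho_k^{n,n'}(s)=r_k\big(\varphi^{-c/2}(AB)^{n+n'}(1-z)^{-s}\big),\qquad s\in\Z,\ |s|\le n+n'.
\]
For $h_1=h_2$, equation (\ref{folded}) is invariant under $(-1)^{L(0)}$, so $F_j(-q)=(-1)^jF_j(q)$. Since $q\mapsto-q$ interchanges $A$ and $B$,
\begin{equation}\label{parity}
\rho_k^{n,n'}(-s)=(-1)^k\rho_k^{n,n'}(s).
\end{equation}

\subsection{The upper bound}

\begin{proposition}\label{UB}
If $1\le n,n'\le N\le k$, $k\geq2$ and $|s|<n+n'$, then
\[
|\rho_k^{n,n'}(s)|\le k^{CN}\exp\big(2\pi\sqrt{(c-18)k/24}\big).
\]
\end{proposition}

\begin{proof}
We may assume $n\le n'$. Put $\Delta=z^2/(1-z)$. Then $(1-z)+(1-z)^{-1}=\Delta+2$. Repeated use of this relation writes $(1-z)^{-s}$ as a linear combination of the functions
\[
(1-z)^{-e}G,\qquad G=\Delta^m(1-z)^{-s_0},
\]
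with $e\in\{0,\pm1\}$, $0\le m\le n'-n$ and integers $|s_0|\le2n-2$. The absolute values of the coefficients have sum at most $4^N$. It therefore suffices to bound $r_k(f)$ for
\[
f=\varphi^{-c/2}(AB)^{n+n'}(1-z)^{-e}G .
\]

We first realize $G$ with three bosons and $p=0$. Let $\nu=n-\frac{15}{16}$ and $\nu'=n'-\frac{15}{16}$, and let $e_1,e_2,e_3$ be orthonormal. Put $\alpha'=\sqrt{2(\nu'-m)}\,e_1$. Since $|s_0|\le2\nu-\frac18$ and $\nu'-m\ge\nu$, there is a real $\alpha=\alpha_1e_1+\alpha_2e_2$ with
\[
\alpha^2=2\nu,\qquad(\alpha,\alpha')=s_0,\qquad\alpha_2^2\ge2\nu-|s_0|\ge\tfrac18 .
\]
The vector $a=e_2+ie_3$ is isotropic, so $u=a(-1)^m\unit$ is primary of weight $m$. Tensoring the chain $\xi^{\alpha'}$ of the first boson with $Y(u,1)u$ gives a chain of type $\nu'$,
\[
\xi'=\Big(\sum_{r\ge1}a(-r)\Big)^ma(-1)^m\xi^{\alpha'} .
\]
When paired with $z^{L(0)}\xi^\alpha$, each $a(-r)$ becomes $\alpha_2z^r$. Hence $\Gr{\xi^\alpha}{\xi'}=\alpha_2^{2m}G$. A product of $2m$ creation operators applied to the vacuum has squared norm at most $(2m)!$ times the product of their squared norms. Hence for $0<z<1$,
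\begin{equation}\label{norm}
\Gr{\xi'}{\xi'}(z)\le4^m(2m)!\,(1-z)^{-2\nu'}.
\end{equation}
By Wick's formula the left side is $(1-z)^{-2\nu'}$ times a polynomial in $z$, so all $q$-series below converge for $|q|<1$.

For each integer $t\ge0$, form the tensor product of $L(25,t)$, the three bosons and $L(c-28,0)$. This is a unitary split module of central charge $c$. It contains the folded chains
\[
\Xi_t=\chi_t\otimes R\xi^\alpha\otimes R\unit,\qquad\Xi'_t=\chi_t\otimes R\xi'\otimes R\unit
\]
of types $n$ and $n'$. Lemma \ref{pillow} and Proposition \ref{c25} give
\[
\Gr{\Xi_t}{\Xi'_t}=\alpha_2^{2m}q^t\varphi^{12-c/2}(AB)^{\nu+\nu'}G .
\]
Therefore $f=\alpha_2^{-2m}\sum_{t\geq0}\psi_t\Gr{\Xi_t}{\Xi'_t}$, where
\[
\sum_{t\geq0}\psi_tq^t=\varphi^{-12}(AB)^{15/8}(1-z)^{-e}=\theta_4(q^2)\,\varphi(q^2)^{-6}A^{1+e}B^{1-e}.
\]
The last equality follows from $(AB)^{1/8}=\theta_4(q^2)=\varphi(q)^2/\varphi(q^2)$. It shows that for $0<q<1$,
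\[
\sum_t|\psi_t|q^t\le\theta_3^9\,\varphi(q^2)^{-6}.
\]
By (\ref{rk}), Cauchy--Schwarz and (\ref{norm}),
\begin{align*}
|r_k(\Gr{\Xi_t}{\Xi'_t})|&\le q^{-k}\big(\Gr{\Xi_t}{\Xi_t}(q)\,\Gr{\Xi'_t}{\Xi'_t}(q)\big)^{1/2}\\
&\le2^m\sqrt{(2m)!}\;q^{t-k}\varphi^{12-c/2}A^{2(\nu+\nu')}.
\end{align*}
Put $q=e^{-\pi y}$, so that $\varphi^{-1}\le e^{\pi/12y}$ and $\theta_3\le1+y^{-1/2}$. Summing over $t$ gives
\[
|r_k(f)|\le16^N\sqrt{(2N)!}\,(1+y^{-1/2})^{16N+9}\exp\Big(\pi ky+\frac{\pi(c-18)}{24y}\Big).
\]
Now take $y=\sqrt{(c-18)/24k}$.
\end{proof}

\subsection{The lower bound}

Let $\ell$ be the largest positive integer with $c_0=13+6(\ell+\ell^{-1})<c-5$. It exists because $c>30$, and $c_0>c-11$. Until the end of the proof of Lemma \ref{Tauber} we work at central charge $c_0$, with the notation of Proposition \ref{DF}. Put $\sigma=Q/2$, so that
\[
\sigma^2=(c_0-1)/24,\qquad\sigma>b/2 .
\]
We write $q=e^{-\pi y}$ with $0<y\le1$, $j=\sigma^2+\kappa^2$, $x=\kappa y$ and $x_+=\max(x,0)$.

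\begin{lemma}\label{Hbound}
We have
\[
0<H_j(q)\le C(1+\kappa)^Cy^{-C}\exp\Big(\frac\pi y\big(\tfrac b2-x\big)_+^2\Big).
\]
If $y=\sigma/\kappa$ and $\kappa$ is large, then $H_j(q)\ge\kappa^{-C}$.
\end{lemma}

\begin{proof}
By Jacobi's transformation formula, for $0\le u\le\frac12$ the function $D(u)\sin\pi u$ lies between positive constant multiples of $ye^{-\pi u^2/y}\sinh(\pi u/y)$. As $D(u)=D(-u)=D(1-u)$,
\[
\log D(u)=\frac\pi y|u|(1-|u|)+O(\log(2/y))\qquad(|u|\le1).
\]
Put $s=b^{-1}\sum u_i$. Then $\ell^{-1}\sum_{i<i'}(u_i-u_{i'})^2=\sum u_i^2-s^2$. So the logarithm of the integrand in (\ref{integral}) is
\begin{equation}\label{phase}
\frac\pi y\Big(bs-s^2-\frac1\ell\sum_{i<i'}|u_i-u_{i'}|\Big)+O(\log(2/y)).
\end{equation}
The last product in (\ref{density}) is at least $1$. It is integrable, since Dyson's integral converges for exponents greater than $-2/\ell$. Hence (\ref{density}) has total mass at most $C$, and it has mass at least $C^{-1}(1+\kappa)^{-2\ell}$ on the cube $[0,(1+\kappa)^{-1}]^\ell$.

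The exponential factor in (\ref{density}) is $e^{-2\pi xs/y}$, and $bs-s^2-2xs\le(\frac b2-x)_+^2$ for $s\ge0$. This proves the upper bound. If $y=\sigma/\kappa$, then (\ref{phase}) is $O(\log\kappa)$ on the small cube, which proves the lower bound.
\end{proof}

Fix an integer $t_0>\sigma^2$. In the tensor product of two one-boson Fock modules and $L(c_0-2,0)$ consider
\[
\zeta=\tau_{t_0}\otimes R\xi^\alpha\otimes R\unit,\qquad\zeta'=\tau'_{t_0}\otimes R\xi^\alpha\otimes R\unit,
\]
where the second boson has $p=0$ and $\alpha^2/2=h-\frac1{16}$. These are folded chains of types $(h,h)$ and $(h,h+\frac12)$ in a unitary split module whose weights are at least $t_0$, and
\[
\Gr\zeta\zeta=q^{t_0}\varphi^{-c_0/2}A^{4h-1/4}.
\]
Put $a_j=\|\Pi\zeta_j\|$ and $a_j'=\|\Pi\zeta_j'\|$.

\begin{lemma}\label{Tauber}
For each large $k$ there is $j\le k$ with $a_j^2\ge\exp(2\pi\sqrt{(c-13)k/24})$.
\end{lemma}

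\begin{proof}
By Lemma \ref{twist}, each of $\Gr\zeta\zeta$, $\Gr\zeta{\zeta'}$ and $\Gr{\zeta'}{\zeta'}$ has the form
\begin{equation}\label{size}
\varphi^{-1/2}\exp\big(\pi\sigma^2/y+O(\log(2/y))\big).
\end{equation}
The numbers $a_j^2$ and $a_j'^2$ are at most the coefficients of $q^j$ in the first and third series. With $\bar\sigma=\sqrt{c_0/24}$ this gives
\begin{equation}\label{crude}
a_j^2,\ a_j'^2\le C(1+\kappa)^Ce^{2\pi\bar\sigma\kappa}.
\end{equation}

There is a sharper bound for the product. By Cauchy--Schwarz in $L(c_0,j)$, the square of $F_j(q)$ is at most the product of the two blocks in which each type is paired with itself. Applying (\ref{expand}) to $\Gr\zeta\zeta$ and $\Gr{\zeta'}{\zeta'}$, we find
\[
a_ja_j'F_j(q)\le\big(\Gr\zeta\zeta(q)\,\Gr{\zeta'}{\zeta'}(q)\big)^{1/2}.
\]
Take $y=\sigma/\kappa$ and use (\ref{size}) and the lower bound of Lemma \ref{Hbound}. The result is
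\begin{equation}\label{sharp}
a_ja_j'\le C(1+\kappa)^Ce^{2\pi\sigma\kappa}.
\end{equation}

By (\ref{integral}) the $H_j$ are holomorphic in $|q|<1$ and bounded on compact subsets, uniformly in $j$. So the expansion (\ref{expand}) of $\Gr\zeta{\zeta'}$ is an identity of functions on the disc, and for small $y$
\begin{equation}\label{sum}
y^Ce^{\pi\sigma^2/y}\le\sum_{j\ge t_0}a_ja_j'q^jH_j(q).
\end{equation}
By (\ref{sharp}) and Lemma \ref{Hbound}, the $j$th term is at most
\[
C(1+\kappa)^Cy^{-C}e^{\pi(\sigma^2-E(x))/y},\qquad E(x)=(x-\sigma)^2-\big(\tfrac b2-x\big)_+^2 .
\]
Fix $0<\varepsilon<\sigma-\frac b2$. Because $\sigma>b/2$, there is $\varepsilon'>0$ such that $E(x)\ge\varepsilon'(1+x^2)$ whenever $x\ge0$ and $|x-\sigma|\ge\varepsilon$. The corresponding terms of (\ref{sum}) total $O(y^{-C}e^{\pi(\sigma^2-\varepsilon')/y})$, which is negligible. Only $O(y^{-2})$ terms remain. So for every small $y$ some $j$ with $|x-\sigma|<\varepsilon$ satisfies
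\[
a_ja_j'\ge y^Ce^{\pi(\sigma^2+x^2)/y}\ge y^Ce^{2\pi\sigma\kappa}.
\]

Given a large $k$, choose $y=(\sigma+2\varepsilon)/\sqrt k$. Then $j\le k$ and $\kappa\ge\frac{\sigma-\varepsilon}{\sigma+2\varepsilon}\sqrt k$. Squaring the last estimate and using (\ref{crude}) for $a_j'^2$ gives
\[
a_j^2\ge k^{-C}e^{2\pi(2\sigma-\bar\sigma)\kappa}.
\]
Finally $2\sigma>\bar\sigma$ and
\[
(2\sigma-\bar\sigma)^2\ge2\sigma^2-\bar\sigma^2=(c_0-2)/24>(c-13)/24,
\]
so the lemma follows on taking $\varepsilon$ small.
\end{proof}

We return to central charge $c$ and pass from these special weights $j$ to every weight $k$.

\begin{proposition}\label{LB}
There is $k_0$, depending only on $c$, such that for all $k\ge k_0$ and all $n\ge1$,
\[
\rho_k^{n,n}(2n)\ge\exp\big(2\pi\sqrt{(c-13)k/24}\big).
\]
\end{proposition}

\begin{proof}
For integers $t\geq0$ put $f_t=q^t\varphi^{-c/2}A^{4n-1}$. This is the Gram series of the folded chain $\tau_t\otimes\tau_0^{\otimes3}\otimes R\xi^\beta\otimes R\unit$ of type $n$, where $\beta^2/2=n-\frac14$ and the last factor lies in $L(c-5,0)$. The module is unitary, so $r_k(f_t)\ge0$. By Lagrange's four square theorem, every coefficient of $A$ is at least $1$. Hence for each $t$,
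\begin{equation}\label{Lagrange}
\rho_k^{n,n}(2n)=r_k(Af_0)\ge r_k(f_t).
\end{equation}

Take $j$ from Lemma \ref{Tauber} and put $t=t_0+k-j$. Then $f_t$ is also the Gram series of
\[
\Xi=\zeta\otimes\tau_{k-j}\otimes\tau_0^{\otimes2}\otimes R\xi^{\beta'}\otimes R\unit ,
\]
where $\beta'^2/2=n-h-\frac3{16}>0$ and the last factor lies in $L(c-c_0-4,0)$. Again this is a folded chain of type $n$ in a unitary module of central charge $c$. The tensor product of $\Pi\zeta_j/a_j$ with the lowest vectors of the other factors is a primary unit vector of weight $k$, and its inner product with $\Xi_k$ is $a_j$. Thus $r_k(f_t)=\|\Pi\Xi_k\|^2\ge a_j^2$, and (\ref{Lagrange}) completes the proof.
\end{proof}

\section{Primary fields and trace functions}

From now on $V$ satisfies (H). We apply the two estimates to its four-point functions and prove the three theorems.

\subsection{Four-point functions}

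\begin{lemma}\label{four}
Let $n,n'\geq1$, $u_1,u_2\in P_n$ and $u_1',u_2'\in P_{n'}$. Then
\[
\Gr{Y(u_1,1)u_2}{Y(u_1',1)u_2'}(z)=\sum_{|s|\le n+n'}g_s\,(1-z)^{-s},
\]
where the $g_s$ are multilinear in the four vectors and
\[
g_{n+n'}=(u_1,u_1')(u_2,u_2'),\qquad g_{-n-n'}=(u_1,u_2')(u_2,u_1').
\]
\end{lemma}

\begin{proof}
By invariance of the form, the left side is
\[
(-1)^{n'}z^{2n}(u_2',Y(u_1',1)Y(u_1,z)u_2).
\]
This is a rational function whose only possible finite pole is at $z=1$ \cite{FHL}. Its expansion there is given by associativity. The most singular term comes from $u_1'(n+n'-1)u_1=(-1)^{n'}(u_1',u_1)\unit$, which gives the bound on the order of the pole and the value of $g_{n+n'}$.

At infinity we interchange the two vertex operators. The component of $Y(u_1',1)u_2$ of weight $m\geq0$ then contributes a multiple of $z^{n+n'-m}$. For $m=0$ the multiple is $(u_1,u_2')(u_2,u_1')$, which vanishes unless $n=n'$. This gives $g_{-n-n'}$.
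\end{proof}

\subsection{Proof of Theorem 1}

Let $\mathcal E_n$ be the space of symmetric tensors in $P_n\otimes P_n$ if $k$ is even, and of skew tensors if $k$ is odd. The orthogonal sum $\mathcal E=\bigoplus_{n=1}^N\mathcal E_n$ inherits a nondegenerate symmetric form. Define
\[
X_k:\mathcal E\to P_k,\qquad u_1\otimes u_2\mapsto\Pi\,u_1(2n-k-1)u_2\qquad(u_1,u_2\in P_n).
\]
For $v\in P_k$, skew-symmetry and invariance give
\[
(v,u_1(2n-k-1)u_2)=(-1)^n(u_1,o(v)u_2)=(-1)^{n+k}(u_2,o(v)u_1).
\]
So $o_n(v)$ has the stated symmetry, and up to signs the map $v\mapsto(o_n(v))_{n\le N}$ is the transpose of $X_k$. We must show that $X_k$ is injective.

Let $t\in\mathcal E_n$ and $t'\in\mathcal E_{n'}$. Combining (\ref{PiR}), (\ref{rk}) and (\ref{parity}) with Lemmas \ref{pillow} and \ref{four}, we obtain
\begin{equation}\label{Gram}
16^k(X_kt,X_kt')=2\rho_k^{n,n}(2n)\,(t,t')+\sum_{|s|<n+n'}g_s(t,t')\,\rho_k^{n,n'}(s).
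\end{equation}
The $g_s$ do not depend on $k$. For each parity of $k$, choose orthonormal bases of the $\mathcal E_n$. Let $M_N$ be the sum of all $|g_s(t,t')|$ over pairs of basis vectors and both parities. By Propositions \ref{UB} and \ref{LB}, for $k\geq\max(k_0,N,2)$ the matrix of (\ref{Gram}) is strictly diagonally dominant as soon as
\begin{equation}\label{criterion}
M_N\,k^{CN}<e^{\Gamma\sqrt k},\qquad\Gamma=\frac{2\pi}{\sqrt{24}}\big(\sqrt{c-13}-\sqrt{c-18}\big)>0 .
\end{equation}
For fixed $N$ this holds for all large $k$. The matrix is then invertible, so $X_k$ is injective. This proves Theorem \ref{T1}.

\subsection{Proof of Theorem 2}

Let $v\in P_k$ with $k>0$. The commutation relations between the $L(m)$ and $Y(v,z)$ reduce matrix coefficients of $o(v)$ between descendants to matrix coefficients between primary vectors. The vacuum module contributes nothing to the trace, because $o(v)\unit=0$. Hence
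\begin{equation}\label{triangular}
\tr_{V_n}o(v)=\tr o_n(v)+\sum_{m=1}^{n-1}\gamma_{n,m}\tr o_m(v),
\end{equation}
with constants $\gamma_{n,m}$ depending only on $c$ and $k$. This triangularity also explains the necessity of $(*)$.

For large even $k$, Theorem \ref{T1} allows $o_1(v),\dots,o_N(v)$ to be arbitrary scalar operators. Choosing them in turn, we can give (\ref{triangular}) any value whenever $P_n\ne0$. This proves (a). For (b), write $f=\sum_{n>c/24}f_nq^{n-c/24}$. Take $o_n(v)=0$ for $n\le c/24$, and use $(*)$ to make (\ref{triangular}) equal to $f_n$ for $c/24<n\le N$. This proves Theorem \ref{T2}.

We said in the introduction that $(*)$ holds if $V_1\ne0$. Indeed, a non-isotropic vector of $V_1$ generates, together with the Virasoro element, the tensor product of one free boson and $L(c-1,0)$. Its character shows that $\dim P_n$ is at least the number of partitions of $n$ into parts $\ge2$. Thus $P_n\neq0$ for all $n\ge1$ in this case. Part (a) then applies equally to $f/\eta^c$, for every cusp form $f$ of weight $k+c/2$ and trivial character.

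\subsection{Proof of Theorem 3}

A unitary VOA has a real form on which the invariant bilinear form is positive definite \cite{CKLW}. Choose a homogeneous orthonormal basis of this real form which contains bases of the $P_n$, and build the bases of the $\mathcal E_n$ from it.

Gui \cite{G} proved that the sewing of conformal blocks of a $C_2$-cofinite VOA converges absolutely for small sewing parameters. Apply this to two spheres sewn at $0,1,\infty$, each carrying the three-point function and an extra vacuum insertion. It gives
\[
\sum_{u_1,u_2,u_3}(u_3,Y(u_1,1)u_2)^2\,\varepsilon^{\operatorname{wt}u_1+\operatorname{wt}u_2+\operatorname{wt}u_3}<\infty
\]
for some $\varepsilon>0$, where the $u_i$ run over our basis. All terms are nonnegative. So for basis vectors of weight at most $N$, the Taylor coefficients of the series in Lemma \ref{four} up to $z^{4N}$ are at most $C_1^N$ in absolute value, with $C_1$ depending on $V$.

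These coefficients determine the polynomial $\sum_sg_s(1-z)^{n+n'-s}$, of degree at most $4N$, through binomial transformations. Hence $|g_s|\le C_2^N$. The character of $V$ converges \cite{Zh}, so $\dim\mathcal E\le C_3^N$. It follows that $M_N\le C_4^N$. Thus (\ref{criterion}) holds for $N=\lfloor\delta\sqrt k/\log k\rfloor$ and all large $k$, provided that $\delta$ is small. This proves Theorem \ref{T3}.

We close with a consequence that does not require $(*)$.

\begin{corollary}
Let $V$ be a holomorphic VOA with $c>24$, and let $k$ tend to infinity through even values. Then the dimension of $\{Z(v,q):v\in P_k\}$ tends to infinity, and it is at least a constant times $\sqrt k/\log k$ if $V$ is unitary. If $f$ is a fixed nonzero cusp form of level $1$, then for every large even $k$ there is $v\in P_k$ such that $\eta(q)^cZ(v,q)$ is $f$ times a nonzero modular form.
\end{corollary}

\begin{proof}
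Since $L(c,0)$ is not $C_2$-cofinite, some $P_n$ with $n>0$ is nonzero. By Theorem \ref{T1}, $P_m\ne0$ for all large even $m$. The assertions on the dimension now follow from Theorems \ref{T2}(a) and \ref{T3}. The multiples of $f$ have bounded codimension among the modular forms of weight $k+c/2$, which gives the last assertion.
\end{proof}

\end{document}
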